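\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kMedian}{\textsc{$k$-Median}\xspace}
\newcommand{\kBMedian}{\textsc{$(k,\beta)$-Median}\xspace}

\title{Uniform Sampling for $k$-Median: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

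\begin{abstract}
Huang, Jiang and Lou proved that a small uniform sample is a weak coreset for \kMedian when every optimal cluster holds at least a $\beta/k$ fraction of the data. Their main theorem bounds the sample size by a sum of covering numbers, and in Euclidean space it gives $\tilde O(k^2\beta^{-1}\eps^{-3})$ samples. We give a short, self-contained proof of this theorem that uses no Gaussian process and no Bernstein inequality. For Euclidean space we give a different argument, which also dispenses with covering numbers, chaining and dimension reduction. It improves the sample size to $O(k^2\beta^{-1}\eps^{-2}\log(2k/\beta))$ and applies to every metric of negative type, including $\ell_1$.
\end{abstract}

\section{Introduction}

This paper concerns the number of random data points needed to solve \kMedian. An instance consists of a metric space $(\calX,\dist)$, a dataset $X\subseteq\calX$ of $n$ points, and an integer $k\ge1$. A solution is a set $C\subseteq\calX$ of $k$ centers, and one wants to minimize
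\[
\cost(X,C):=\sum_{x\in X}\dist(x,C),\qquad\text{where }\dist(x,C):=\min_{c\in C}\dist(x,c).
\]

A uniform sample can be drawn without reading the data, but it may overlook a small and distant cluster. Huang, Jiang and Lou~\cite{HJL23} measured this obstacle by the \emph{balancedness} $\beta$: they assume that some optimal solution has at least $\beta n/k$ points in each cluster. They showed that $\Omega(1/\beta)$ queries are necessary. In the other direction, their main theorem shows that a small uniform sample is a \emph{weak coreset}, meaning that balanced solutions that are nearly optimal on the sample are nearly optimal on $X$.

Their proof establishes a Bernstein bound for each bad solution, symmetrizes, passes to a Gaussian process, and then chains. The Euclidean case also needs terminal embeddings~\cite{NN19} and nets. Our aim is to reach the same conclusions with much less.

\subsection{Our Results}

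Our first result is a short proof of the main theorem of~\cite{HJL23} (Theorem~3.1 there; we use the arXiv numbering). Below, $N_h$ is the covering number at scale $2^{-h}$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
In any metric space, $m$ uniform samples form an $\eps$-weak coreset with probability $0.9$, provided that
\[
m\ \ge\ \frac{k}{\beta\eps^2}\Big(\sum_{1\le h\le\log_2(1/\eps)}\sqrt{2^{-h}\ln N_h}\Big)^2
\qquad\text{and}\qquad m\ \ge\ \frac{100k}{\beta}\ln(2k).
\]
\end{theorem}

The first condition is that of~\cite{HJL23}. The second is not displayed in their statement, but the Chernoff bound in their Lemma~3.2 uses it, and the theorem is false without it (Section~\ref{sec:lb}). We assume nothing else.

The introduction of~\cite{HJL23} presents the main theorem through its Euclidean consequence, a sample of size $\tilde O(k^2\beta^{-1}\eps^{-3})$ (their Theorems~1.3 and~4.1). Our second result is a direct proof of this consequence, with a better bound.

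\begin{theorem}[Informal version of Theorem~\ref{thm:euclid}]
In $\R^d$ with the $\ell_2$ or the $\ell_1$ metric, $O\big(\frac{k^2}{\beta\eps^2}\log\frac{2k}{\beta}\big)$ uniform samples form an $\eps$-weak coreset with probability $0.9$.
\end{theorem}

We use no lemma of~\cite{HJL23}. The only probabilistic results we quote are the inequalities of Markov, Chebyshev and Chernoff and, in the Euclidean case, the bounded differences inequality.

\subsection{Technical Overview}

Let $C^\star$ be optimal, and consider the excess cost $v_C(x)=\dist(x,C)-\dist(x,C^\star)$. As observed in~\cite{HJL23}, a balanced solution that is cheap on the sample must lie close to $C^\star$; such solutions are called \emph{good}. We reduce both theorems to a bound on one number, the Rademacher average $R(S)$ of the functions $v_C$ of good solutions on the sample $S$.

\paragraph{General Metric Spaces}
We keep the outline of~\cite{HJL23}: localize, symmetrize, chain. The saving comes from what we prove with it. Rather than showing that each bad solution looks bad on the sample, we bound the one-sided deviation between the true and the empirical mean of $v_C$, for all good $C$ together. The family of bad solutions and its structural lemma then disappear, since symmetrization needs only Chebyshev's inequality for a single function. Random signs already satisfy the maximal inequality that chaining needs, so the Gaussian process and the comparison with it disappear too.

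\paragraph{Euclidean Space without Nets}
Here we bound $R(S)$ in a different way. Euclidean distance is the \emph{square} of a Hilbert distance~\cite{Sch38}. Hence the change in distance caused by moving one center is an affine function of the embedded data point, and its Rademacher average is bounded by Cauchy--Schwarz. A contraction inequality then handles the minimum over the $k$ centers.

Done naively, this loses a second factor of $1/\beta$, because a center that moves far is charged at every sample point. To avoid this we group solutions by \emph{type}, which records for each center the nearest optimal center and the rounded distance to it. Within a type, a center that has moved far can serve only points that are expensive anyway, and we charge it only there.

\subsection{Related Work}

Balancedness was used for uniform sampling by Meyerson, O'Callaghan and Plotkin~\cite{MOP04}, who obtained a constant-factor approximation. We know of no proof of the main theorem of~\cite{HJL23} other than the original. For $k=1$ in Euclidean space, $\tilde O(\eps^{-2})$ samples were known to give a weak coreset~\cite{WY24}. Carmel, Krauthgamer and Petruschka~\cite{CKP26}, building on~\cite{CK26a}, obtain the stronger notion of a stable coreset from $O(\eps^{-2}\log\frac1\eps)$ samples. Our bound for $k=1$ is $O(\eps^{-2})$, for weak coresets only. Uniform sampling for $k$-means has recently been analyzed under separation~\cite{CK26b} and under mixture assumptions~\cite{HHX26}.

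Our tools are known. Symmetrization with Chebyshev's inequality goes back to Vapnik and Chervonenkis~\cite{VC71}; see also~\cite{Pol84}. Chaining is due to Dudley~\cite{Dud67}, and was used for clustering coresets in~\cite{CSS21,CLSS22}. Expanding squared distances to bound a Rademacher average is standard for $k$-means~\cite{BDL08,Mau16}, and Lemma~\ref{lem:contract} is a variant of Maurer's contraction inequality~\cite{Mau16}, proved by his method. Passing to squared Hilbert distances has been used to obtain strong coresets in $\ell_1$; see~\cite{JKLZ24} and the discussion in~\cite{CKP26}. Our types resemble the leaders and radii of~\cite{CGK19}.

\section{Preliminaries}

We write $C(x)$ for the center of $C$ nearest to $x$, with ties broken by a fixed rule, and say that $C(x)$ \emph{serves} $x$. A sample is a sequence $S=(s_1,\dots,s_m)$ of independent uniform points of $X$, counted with multiplicity. The next two definitions are from~\cite{HJL23}.

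\begin{definition}[\kBMedian]
For a dataset $A$, let $\C_\beta(A)$ be the family of $k$-point sets in which each center serves at least $\beta|A|/k$ points of $A$. The \kBMedian problem is to minimize $\cost(A,C)$ over $C\in\C_\beta(A)$. Its optimal value is $\OPT_\beta(A)$.
\end{definition}

\begin{definition}[Weak Coreset]
Call $C$ \emph{near-optimal on $S$} if $C\in\C_{\beta/2}(S)$ and $\cost(S,C)\le(1+\eps)\OPT_{\beta/2}(S)$. The sample $S$ is an \emph{$\eps$-weak coreset} for \kBMedian on $X$ if every such $C$ has $\cost(X,C)\le(1+O(\eps))\OPT_\beta(X)$.
\end{definition}

When $X$ has balancedness $\beta$, the value $\OPT_\beta(X)$ is the unconstrained optimum.

\paragraph{Notation}
Let $Pf$ and $P_Sf$ denote the averages of a function $f$ over $X$ and over $S$. Fix an optimal solution $C^\star$ of \kBMedian on $X$, and let $X_p$ be the cluster of $p\in C^\star$. As in~\cite{HJL23}, $\lambda>1000$ is an absolute constant. Put
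\[
D(x):=\dist(x,C^\star),\qquad \Delta:=PD=\OPT_\beta(X)/n,\qquad B:=12\lambda\Delta,\qquad \gamma:=kB/\beta,
\]
and, for a center set $C$,
\[
v_C(x):=\dist(x,C)-D(x),\qquad \err_C(x):=\dist(x,C)+D(x)+\Delta,\qquad \rho_C(x):=\dist(C^\star(x),C).
\]
Our goal is to show that $Pv_C=O(\eps B)$ for every $C$ that is near-optimal on $S$. By the triangle inequality,
\begin{equation}\label{eq:tri}
v_C\le\rho_C,\qquad |v_C|\le\err_C\le 2D+\rho_C+\Delta .
\end{equation}
The symbols $\sigma_i$ and $\sigma_{ij}$ denote independent uniform signs.

\begin{lemma}[Maximal Inequality]\label{lem:max}
If $Z_1,\dots,Z_M$ satisfy $\E e^{\theta Z_a}\le e^{\theta^2s^2/2}$ for all $\theta>0$, then $\E\max_aZ_a\le s\sqrt{2\ln M}$. The hypothesis holds for $Z=\sum_i\sigma_iw_i$ whenever $\sum_iw_i^2\le s^2$.
\end{lemma}
\begin{proof}
Jensen's inequality gives $\theta\E\max_aZ_a\le\ln\sum_a\E e^{\theta Z_a}\le\ln M+\theta^2s^2/2$; now optimize $\theta$. The last claim follows from $\cosh y\le e^{y^2/2}$.
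\end{proof}

\section{Uniform Samples Are Weak Coresets}\label{sec:main}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X$ be a dataset in a metric space, and let $k\ge1$, $\beta\in(0,1]$ and $\eps\in(0,1/2)$. Put $\ell:=\lfloor\log_2(1/\eps)\rfloor$ and $H:=\sum_{h=1}^{\ell}\sqrt{2^{-h}\ln N_h}$, where $N_h=N_h(m)$ is the covering number of Definition~\ref{def:cover}. If
\[
m\ \ge\ \frac{k}{\beta}\max\Big\{\frac{H^2}{\eps^2},\ 100\ln(2k)\Big\},
\]
then with probability at least $0.9$, a sample of size $m$ is an $\eps$-weak coreset for \kBMedian on $X$.
\end{theorem}

\paragraph{Proof Overview}
Lemma~\ref{lem:local} shows that near-optimal solutions are good. Lemma~\ref{lem:sym} reduces the theorem to a bound on $R(S)$, and Lemma~\ref{lem:chain} supplies that bound. From now on we assume $m\ge100(k/\beta)\ln(2k)$.

\subsection{Typical Samples and Good Center Sets}

Call $S$ \emph{typical} if
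\[
P_SD\le\lambda\Delta\qquad\text{and}\qquad \frac12\cdot\frac{|X_p|}{n}\le\frac{|S\cap X_p|}{m}\le\frac32\cdot\frac{|X_p|}{n}\quad\text{for all }p\in C^\star.
\]
This is the event $\xi_S$ of~\cite{HJL23}. By the inequalities of Markov and Chernoff,
\begin{equation}\label{eq:typical}
\Pr[S\text{ is not typical}]\le 1/\lambda+2k\,e^{-\beta m/(12k)}\le0.01 .
\end{equation}
Since $\rho_C$ is constant on each $X_p$, a typical sample satisfies $\frac12P\rho_C\le P_S\rho_C\le\frac32P\rho_C$ for every $C$.

\begin{definition}[Good Center Sets]\label{def:good}
A $k$-point set $C$ is \emph{good} if
\[
P\rho_C\le B/2,\qquad \sum_{p\in C^\star}\dist(p,C)\le\gamma/2,\qquad \sum_{c\in C}\dist(c,C^\star)\le\gamma/2 .
\]
\end{definition}

Goodness does not depend on the sample, and $C^\star$ is good. For good $C$ and typical $S$ we have
\begin{equation}\label{eq:good}
|v_C|\le\gamma/2\qquad\text{and}\qquad P_S\,\err_C\le B .
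\end{equation}
The first bound holds because $-\dist(C(x),C^\star)\le v_C(x)\le\dist(C^\star(x),C)$. The second follows from~\eqref{eq:tri}, since $2\lambda\Delta+\frac34B+\Delta\le B$.

\begin{lemma}[Localization]\label{lem:local}
If $S$ is typical and $C$ is near-optimal on $S$, then $C$ is good and $P_Sv_C\le\eps B$.
\end{lemma}
\begin{proof}
Typicality gives $C^\star\in\C_{\beta/2}(S)$, so $P_Sv_C\le\eps P_SD\le\eps B$. The function $w:=v_C+2D$ therefore has $P_Sw\le3\lambda\Delta=B/4$. By the triangle inequality, $w(x)$ is at least both $\dist(C^\star(x),C)$ and $\dist(C(x),C^\star)$. Hence $P\rho_C\le2P_S\rho_C\le B/2$. Each center of $C$, and each center of $C^\star$, serves at least a $\beta/(2k)$ fraction of $S$. So both sums in Definition~\ref{def:good} are at most $(2k/\beta)P_Sw\le\gamma/2$.
\end{proof}

If $\Delta=0$, then every good $C$ has $Pv_C\le P\rho_C=0$, and we are done by~\eqref{eq:typical} and Lemma~\ref{lem:local}. We assume $\Delta>0$ from here on.

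\subsection{Covering Numbers}

\begin{definition}[Covering Number]\label{def:cover}
A set $U\subseteq[-\gamma,\gamma]^X$ is an \emph{$\alpha$-covering on $S$} if for every good $C$ there is $u\in U$ with $|v_C(x)-u(x)|\le\alpha\cdot\err_C(x)$ for all $x\in S$. Let $N_h$ be the least integer such that every typical sample of size $m$ has a $2^{-h}$-covering with at most $N_h$ elements.
\end{definition}

By~\eqref{eq:tri}, the set $\{0\}$ is a $1$-covering, so $1=N_0\le N_1\le N_2\le\cdots$.

The covering number $N_X^{2^{-h}}(m)$ of~\cite{HJL23} uses the same $\gamma$, the same error function and the same event $\xi_S$. It is required to cover all $C$ with $P\rho_C\le B/2$ and $|v_C|\le\gamma/2$, and by~\eqref{eq:good} these include all our good sets. Thus $N_h\le N_X^{2^{-h}}(m)$, and Theorem~\ref{thm:main} applies in particular with their covering numbers.

\subsection{Proof of Theorem~\ref{thm:main}}

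Define
\[
Z(S,\sigma):=\sup_{C\text{ good}}\ \frac1m\sum_{i=1}^m\sigma_iv_C(s_i),\qquad R(S):=\E_\sigma Z(S,\sigma).
\]
Note that $Z\ge0$, because $C^\star$ is good.

\begin{lemma}[Symmetrization]\label{lem:sym}
Let $t>0$. Suppose that \textup{(a)} $R(S)\le t$ for every typical $S$, and \textup{(b)} $\gamma P\rho_C\le mt^2$ for every good $C$. Then with probability at least $0.9$, every $C$ that is near-optimal on $S$ has $Pv_C\le\eps B+202t$.
\end{lemma}
\begin{proof}
Let $F$ be the event that some good $C$ has $Pv_C>0$ and $Pv_C-P_Sv_C>202t$. By~\eqref{eq:typical} and Lemma~\ref{lem:local}, it suffices to show that $\Pr[F]\le0.09$.

Fix $S\in F$ and a witness $C$. Since $Pv_C>0$ and $v_C\le\rho_C$, we have $P|v_C|\le2P\rho_C$. So $P(v_C^2)\le\gamma P\rho_C\le mt^2$ by~\eqref{eq:good} and (b). For an independent sample $S'$, Chebyshev's inequality now gives $P_{S'}v_C\ge Pv_C-2t$ with probability at least $3/4$. Hence
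\[
\tfrac34\Pr[F]\le\Pr\Big[\sup_{C\text{ good}}\frac1m\sum_i\big(v_C(s_i')-v_C(s_i)\big)>200t\Big].
\]
Exchanging $s_i$ and $s_i'$ preserves the joint distribution, so we may multiply the $i$-th summand by $\sigma_i$. The supremum is then at most $Z(S',\sigma)+Z(S,-\sigma)$. By~\eqref{eq:typical}, (a) and Markov's inequality,
\[
\tfrac34\Pr[F]\le2\Pr[Z(S,\sigma)>100t]\le2(0.01+0.01).\qedhere
\]
\end{proof}

\begin{lemma}[Chaining]\label{lem:chain}
Every typical $S$ satisfies $R(S)\le2\eps B+5H\sqrt{\gamma B/m}$.
\end{lemma}
\begin{proof}
For $1\le h\le\ell$, fix a smallest $2^{-h}$-covering on $S$, and let $u_C^h$ be an element of it that approximates $v_C$. Put $u_C^0:=0$ and $d_C^h:=u_C^h-u_C^{h-1}$, so that
\[
v_C=(v_C-u_C^\ell)+\sum_{h=1}^\ell d_C^h .
\]
By~\eqref{eq:good}, the first term contributes at most $2^{-\ell}P_S\,\err_C\le2\eps B$ to $Z(S,\sigma)$. On $S$ we have both $|d_C^h|\le2\gamma$ and $|d_C^h|\le3\cdot2^{-h}\err_C$, whence $\sum_id_C^h(s_i)^2\le6\cdot2^{-h}\gamma mB$. As $C$ varies, $d_C^h$ ranges over at most $N_hN_{h-1}\le N_h^2$ functions. Lemma~\ref{lem:max} gives
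\[
\E\max_{C\text{ good}}\frac1m\sum_i\sigma_id_C^h(s_i)\le\sqrt{24\gamma B/m}\cdot\sqrt{2^{-h}\ln N_h},
\]
and we sum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\gamma=kB/\beta$, the hypothesis on $m$ gives $H^2\gamma B\le m\eps^2B^2$. Take $t:=7\eps B$. Condition (a) of Lemma~\ref{lem:sym} holds by Lemma~\ref{lem:chain}. Condition (b) holds as soon as
\begin{equation}\label{eq:var}
P\rho_C\le3H^2B\qquad\text{for every good }C,
\end{equation}
and then Lemma~\ref{lem:sym} gives $Pv_C=O(\eps B)$, as required. If $N_1\ge2$, then $H^2\ge\frac12\ln2>\frac13$, so~\eqref{eq:var} follows from $P\rho_C\le B/2$. The degenerate case $N_1=1$ is treated next.
\end{proof}

\subsection{When a Single Vector Is a Covering}

This case is not discussed in~\cite{HJL23}, whose argument takes $m=\Omega(k\beta^{-1}\eps^{-2})$ for granted. Under that assumption condition (b) is immediate, and this subsection can be skipped.

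\begin{lemma}\label{lem:degenerate}
If $N_h=1$, then $P\rho_C\le2^{-h}B$ for every good $C$.
\end{lemma}
\begin{proof}
For $h\le1$ this is part of Definition~\ref{def:good}, so let $\alpha:=2^{-h}\le1/4$. Fix $p\in C^\star$, and let $x$ be a point of $X_p$ nearest to $p$. Then $D(x)\le n\Delta/|X_p|\le k\Delta/\beta$, so the set $C'$ obtained from $C^\star$ by replacing $p$ with $x$ is good. Also, $x$ belongs to a typical sample: take any typical sample and replace one of its points in $X_p$ with $x$. On this sample one vector approximates both $v_C$ and $v_{C'}$, so
\[
\dist(x,C)=v_C(x)-v_{C'}(x)\le\alpha\big(\dist(x,C)+2D(x)+2\Delta\big)\qquad\text{for every good }C.
\]
Taking $C=C^\star$ gives $D(x)\le8\alpha\Delta\le2\Delta$. For general $C$ we then get $\dist(x,C)\le8\alpha\Delta$, and so $\dist(p,C)\le16\alpha\Delta\le\alpha B$.
\end{proof}

Let $h\le\ell$ be the largest index with $N_h=1$. If $h<\ell$, then $H^2\ge2^{-h-1}\ln2>2^{-h}/3$, and Lemma~\ref{lem:degenerate} gives~\eqref{eq:var}. If $h=\ell$, then every good $C$ has $Pv_C\le P\rho_C\le2\eps B$, and the theorem follows from~\eqref{eq:typical} and Lemma~\ref{lem:local}. This completes the proof of Theorem~\ref{thm:main}.

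\section{Weak Coresets in Specific Metric Spaces}

For doubling metrics, finite metrics and graphs of bounded treewidth, the covering estimates of~\cite[Section~4]{HJL23} can be substituted into Theorem~\ref{thm:main} unchanged, and we do not repeat them. For Euclidean space we bypass coverings, and use only Lemma~\ref{lem:sym} and the facts that precede it.

A metric has \emph{negative type} if there is a map $\varphi$ into a real Hilbert space with $\dist(x,y)=\|\varphi(x)-\varphi(y)\|^2$ for all $x,y$. On the line, take $\varphi(x)=\mathbf 1_{(-\infty,x]}-\mathbf 1_{(-\infty,0]}\in L^2(\R)$. Direct sums of this map handle $\ell_1$. For $\ell_2$, take the direct integral over one-dimensional projections, using $\|x-y\|_2=\sqrt{\pi/2}\,\E|\langle g,x-y\rangle|$ for a standard Gaussian vector $g$.

\begin{theorem}\label{thm:euclid}
There is an absolute constant $K$ with the following property. Let $X$ be a dataset in a metric space of negative type, such as Euclidean $\R^d$, and let $k\ge1$, $\beta\in(0,1]$ and $\eps\in(0,1/2)$. If $m\ge K\frac{k^2}{\beta\eps^2}\ln\frac{2k}{\beta}$, then with probability at least $0.9$, a sample of size $m$ is an $\eps$-weak coreset for \kBMedian on $X$.
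\end{theorem}

\subsection{Two Inequalities}

We quote the bounded differences inequality in its exponential form (\cite{McD89}; see the proof of Theorem~6.2 in~\cite{BLM13}). If $Y$ is a function of $\sigma_1,\dots,\sigma_m$ that changes by at most $2b_i$ when $\sigma_i$ is flipped, then
\begin{equation}\label{eq:bd}
\E e^{\theta(Y-\E Y)}\le e^{\theta^2\sum_ib_i^2/2}\qquad\text{for all }\theta>0 .
\end{equation}

\begin{lemma}[Contraction]\label{lem:contract}
Let $J_1,\dots,J_m$ be finite nonempty sets. Let $\psi_i$ and $f_{ij}$, for $j\in J_i$, be bounded real functions on a set $T$ such that $|\psi_i(a)-\psi_i(b)|\le\max_{j\in J_i}|f_{ij}(a)-f_{ij}(b)|$ for all $a,b\in T$. Then
\[
\E\sup_T\sum_i\sigma_i\psi_i\le\E\sup_T\sum_i\sum_{j\in J_i}\sigma_{ij}f_{ij}.
\]
\end{lemma}
\begin{proof}
We replace one $i$ at a time, conditioning on all other signs. Dropping the index $i$, it suffices to show that $\E\sup(A+\sigma\psi)\le\E\sup(A+\sum_j\sigma_jf_j)$ for every bounded function $A$. The left side equals $\sup_{a,b}\frac12\big(A(a)+A(b)+\psi(a)-\psi(b)\big)$. Given $a$ and $b$, choose $j$ and $\eta\in\{\pm1\}$ with $\psi(a)-\psi(b)\le\eta(f_j(a)-f_j(b))$. On the right side, evaluate at $a$ if $\sigma_j=\eta$, and at $b$ otherwise. The other signs average to zero, so the right side is at least $\frac12\big(A(a)+A(b)+\eta(f_j(a)-f_j(b))\big)$.
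\end{proof}

\subsection{Proof of Theorem~\ref{thm:euclid}}

Fix a typical sample $S$. We shall bound $R(S)$.

\paragraph{Types}
Enumerate each good set as $C=\{c_1,\dots,c_k\}$. Let $q_j:=C^\star(c_j)$, and let $r_j$ be the least positive multiple of $\Delta$ that is at least $\dist(c_j,q_j)$. The \emph{type} of $C$ is the list $(q_j,r_j)_{j\le k}$. By goodness, $\sum_jr_j\le\gamma/2+k\Delta\le\gamma$. So the number $M$ of types is at most $(k\gamma/\Delta)^k$, and $\ln M=O(k\ln(2k/\beta))$. If $c_j$ serves $x$, then
\begin{equation}\label{eq:serve}
r_j\le\dist(c_j,C^\star(x))+\Delta\le\err_C(x),\qquad \dist(x,q_j)\le\dist(x,C)+r_j\le2\,\err_C(x).
\end{equation}

\paragraph{One Type}
Fix a type $\tau$ and a good set $C^0$ of that type. Put $e_i:=\err_{C^0}(s_i)$, so that $\sum_ie_i\le mB$ by~\eqref{eq:good}. Let $C$ be any good set of type $\tau$. If $c_j^0$ serves $s_i$ in $C^0$, then $\dist(c_j,c_j^0)\le2r_j\le2e_i$ by~\eqref{eq:serve}. Therefore
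\begin{equation}\label{eq:env}
\err_C(s_i)\le3e_i .
\end{equation}
By~\eqref{eq:serve} and~\eqref{eq:env}, the index of the center of $C$ that serves $s_i$ lies in
\[
J_i:=\{j:\ r_j\le3e_i\ \text{ and }\ \dist(s_i,q_j)\le6e_i\},
\]
a set that does not depend on $C$. Thus $v_C(s_i)=\min_{j\in J_i}\dist(s_i,c_j)-D(s_i)$, and Lemma~\ref{lem:contract} applies to $\psi_i(C):=v_C(s_i)$ and
\[
f_{ij}(C):=\dist(s_i,c_j)-\dist(s_i,q_j)=\|y_j\|^2-2\langle z_{ij},y_j\rangle .
\]
Here $y_j:=\varphi(c_j)-\varphi(q_j)$ has $\|y_j\|^2\le r_j$, while $z_{ij}:=\varphi(s_i)-\varphi(q_j)$ does not depend on $C$ and has $\|z_{ij}\|^2=\dist(s_i,q_j)$.

Let $Y_\tau:=\sup_{C\text{ of type }\tau}\sum_i\sigma_iv_C(s_i)$ and $I_j:=\{i:j\in J_i\}$. Lemma~\ref{lem:contract} and Cauchy--Schwarz give
\begin{align*}
\E Y_\tau&\le\sum_j\Big(r_j\E\Big|\sum_{i\in I_j}\sigma_{ij}\Big|+2\sqrt{r_j}\,\E\Big\|\sum_{i\in I_j}\sigma_{ij}z_{ij}\Big\|\Big)\\
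&\le\sum_j\sqrt{r_j}\,\Big[\Big(\sum_{i\in I_j}r_j\Big)^{1/2}+2\Big(\sum_{i\in I_j}\dist(s_i,q_j)\Big)^{1/2}\Big]\\
&\le(\sqrt3+2\sqrt6)\sqrt{mB}\,\sum_j\sqrt{r_j}\ \le\ 7\sqrt{k\gamma mB}.
\end{align*}
The last line uses the definition of $J_i$, and then $\sum_jr_j\le\gamma$.

\paragraph{All Types}
By~\eqref{eq:tri}, \eqref{eq:good} and~\eqref{eq:env}, flipping $\sigma_i$ changes $Y_\tau$ by at most $2b_i$, where $b_i:=\min\{\gamma/2,3e_i\}$. Moreover $\sum_ib_i^2\le\frac32\gamma mB$. By~\eqref{eq:bd}, Lemma~\ref{lem:max} applies to the variables $Y_\tau-\E Y_\tau$, and so
\[
R(S)=\frac1m\E\max_\tau Y_\tau\le\big(7\sqrt k+\sqrt{3\ln M}\big)\sqrt{\frac{\gamma B}{m}}
=O\Bigg(B\sqrt{\frac{k^2\ln(2k/\beta)}{\beta m}}\Bigg).
\]
For $K$ large enough this is at most $t:=\eps B$. We also have $m\ge100(k/\beta)\ln(2k)$, and $\gamma P\rho_C\le kB^2/\beta\le mt^2$ for every good $C$. Lemma~\ref{lem:sym} completes the proof.\qed

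\section{A Lower Bound: The Second Condition Is Needed}\label{sec:lb}

The following example shows that the term $\ln(2k)$ cannot be removed from Theorem~\ref{thm:main}, or from the statement in~\cite{HJL23}. It plays no role in the proofs above.

\begin{lemma}
Fix $\eps\in(0,1/2)$, and let $k\to\infty$ with $12k\le m\le k\ln k$. There are datasets with $\beta=1/2$ and $H=0$ for which, with probability $1-o(1)$, a sample of size $m$ is not an $\eps$-weak coreset.
\end{lemma}
\begin{proof}
Let $n$ be a sufficiently large multiple of $2k$, and let $\delta:=\eps/(2n)$. The dataset consists of groups $G_1,\dots,G_{k-1}$ of $n/(2k)$ points each, one outlier, and a group $G_k$ of all remaining points. For each $T\subseteq G_k$, add to the space, but not to $X$, a point $c_T$, and regard it as belonging to the $k$-th group. Distinct points of the same group are at distance $2\delta$, except that $\dist(c_T,x)=\delta$ for $x\in T$. All other distances are $1$.

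A solution with a center in each group costs between $1$ and $2$, and any other solution costs at least $n/(2k)$. In particular, the optimum is $\frac12$-balanced and $1/n\le\Delta\le2/n$. Since $\gamma<1$ for large $n$, a good set, in our sense or that of~\cite{HJL23}, has a center in each group. It therefore satisfies $|v_C|\le2\delta\le\eps\Delta$. So $\{0\}$ is a covering at every scale $2^{-h}\ge\eps$, and $H=0$.

With probability $1-o(1)$, the sample misses the outlier, misses some group $G_j$ (by the coupon collector bound), and contains at least $m/3$ distinct points of $G_k$. Split these points into $k$ parts $T_1,\dots,T_k$, each of size at least $m/(4k)$. Then $\{c_{T_1},\dots,c_{T_k}\}\in\C_{1/4}(S)$, so a near-optimal solution on $S$ exists. No member of $\C_{1/4}(S)$ has a center in each group, because its center in $G_j$ would serve no sample point. Hence every near-optimal solution costs at least $n/(2k)$ on $X$, while the optimum is at most $2$.
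\end{proof}

\end{document}
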